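\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Rm}{\mathcal R}
\newcommand{\dH}{\dot H}
\newcommand{\dB}[1]{\dot B^{#1}_{2,\infty}}
\allowdisplaybreaks

\title[A generic compressible two-fluid model]{Global existence in a critical space and exact decay rates for a generic compressible two-fluid model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the compressible two-fluid model with common pressure, constant viscosities and capillarity in $\R^d$, $d\ge2$. Li, Wang, Wu and Zhang obtained global solutions and decay rates in $\R^3$ for small data in $L^1\cap(H^4\times H^3)$. Wu, Wu and Zhang recently proved existence for small data in $H^3\times H^2$, and decay in $\R^3$ under a further low-frequency smallness condition. We improve these results in three ways. First, a global solution exists if the perturbation of the fraction densities is small in $L^\infty$, and their gradients, the pressure perturbation and the velocities are small in $\dH^{d/2-1}$. Second, data in $\dB{-s}$ give the decay rates of the heat equation for the whole range $0<s\le d/2$, with no smallness in that space. Third, for integrable data we find the asymptotic profile, and a necessary and sufficient condition for each rate to be attained. In particular, in two dimensions the fraction densities need not converge to equilibrium in $L^2$, even for small Schwartz data.
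\end{abstract}

\maketitle

\section{Introduction.}

\subsection{Background and motivation}
When two immiscible fluids are so finely mixed that their interface cannot be followed, one averages the equations over small volumes. With viscosity and capillarity, this leads to the generic two-fluid model \cite{BDGG}
\begin{equation}\label{model}
\left\{\begin{aligned}
&\partial_t(\alpha^\pm\rho^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm)=0,\\
&\partial_t(\alpha^\pm\rho^\pm u^\pm)+\dv(\alpha^\pm\rho^\pm u^\pm\otimes u^\pm)+\alpha^\pm\nabla P\\
&\qquad=\dv(\alpha^\pm\tau^\pm)+\sigma^\pm\alpha^\pm\rho^\pm\nabla\Delta(\alpha^\pm\rho^\pm),\\
&\alpha^++\alpha^-=1,\qquad P=(\rho^+)^{\gamma^+}=(\rho^-)^{\gamma^-}.
\end{aligned}\right.
\end{equation}
Here $\alpha^\pm,\rho^\pm,u^\pm$ are the volume fractions, densities and velocities, and
$\tau^\pm=\mu^\pm(\nabla u^\pm+\nabla^tu^\pm)+\lambda^\pm\dv u^\pm\,\mathrm{Id}$.
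The constants satisfy $\gamma^\pm\ge1$, $\sigma^\pm>0$, $\mu^\pm>0$ and $2\mu^\pm+\lambda^\pm>0$. Three features make the Cauchy problem difficult:
\begin{itemize}
\item the pressure terms $\alpha^\pm\nabla P$ are not in conservation form;
\item the pressure controls only one combination of the masses $\alpha^\pm\rho^\pm$, and the masses themselves decay slowly, if at all;
\item the speed of sound depends on these masses, so the nonlinear part of the acoustic operator is in general not a perturbation for large times.
\end{itemize}

For density-dependent viscosities, Bresch et al.\ \cite{BDGG} constructed global weak solutions, and Cui et al.\ \cite{CWYZ} obtained decay rates of classical solutions. Li--Wang--Wu--Zhang \cite{LWWZ} treated constant viscosities in $\R^3$. For small data in $L^1\cap(H^{\ell+1}\times H^\ell)$, $\ell\ge3$, they obtained the $L^2$ rate $t^{-3/4-k/2}$ for the $k$-th derivatives of the densities and velocities, and $t^{-1/4-k/2}$ for those of the masses. Xu--Chi \cite{XC} state a global result in $\R^d$, $d\geq2$, for small data in $(\dot B^{d/2-1}_{2,1}\cap\dot B^{d/2}_{2,1})\times\dot B^{d/2-1}_{2,1}$. The model without capillarity is studied in \cite{WYZ,SWYZ}, and the model with unequal pressures in \cite{HLWZ}.

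The closest work is that of Wu--Wu--Zhang \cite{WWZ}. They prove global existence in $\R^3$ for small data in $H^3\times H^2$, and observe that the proof also works in $\R^2$. In $\R^3$ they obtain decay rates if the data are moreover small in $\dot B^{s'}_{1,\infty}$ with $0\le s'\le1$, or in $\dot B^{1/2}_{1,1}$ when $s'=\frac12$. They describe the restriction $s'\le 1$ as technical, and they show that the $L^2$ norm of the perturbation of the masses can grow when $s'>\frac12$.

It remains to ask whether smallness of a scale-invariant norm is enough, whether decay holds without low-frequency smallness and in the plane, and for which data the rates are attained. This paper answers these questions, the last one for integrable data.

\subsection{New formulation of system \eqref{model} and main results}
Let $R^\pm=\alpha^\pm\rho^\pm$ be the fraction densities, $n^\pm=R^\pm-1$ and $n=(n^+,n^-)$. The relation $R^+/\rho^+(P)+R^-/\rho^-(P)=1$ determines $P$, $\rho^\pm$ and $\alpha^\pm$ as real analytic functions of $n$ near $0$. Bars denote their values at $n=0$, so that $\bar\alpha^\pm=1/\bar\rho^\pm$. System \eqref{model} becomes
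\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_tR^\pm+\dv(R^\pm u^\pm)=0,\\
&\partial_tu^\pm+u^\pm\cdot\nabla u^\pm+\frac{\nabla P}{\rho^\pm}=\frac{\dv(\alpha^\pm\tau^\pm)}{R^\pm}+\sigma^\pm\nabla\Delta R^\pm,\\
&(R^\pm,u^\pm)|_{t=0}=(R_0^\pm,u_0^\pm).
\end{aligned}\right.
\end{equation}
We set
\[
W=(P-\bar P,u^+,u^-,\nabla R^+,\nabla R^-),\qquad N=\bar\alpha^+n^++\bar\alpha^-n^-,\qquad s_c=\tfrac d2-1 .
\]
The function $N$ is a constant multiple of the combination $\beta^+n^++\beta^-n^-$ of \cite{LWWZ}.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\R^d)$, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and $\Lambda=|D|$. Fix a radial $\phi\in C_c^\infty(\{|\xi|<1\})$ equal to $1$ near $0$, and put $S_\lambda=\phi(D/\lambda)$. The far-field condition $R_0^\pm\to1$ means that $S_\lambda n_0\to0$ in $\mathcal S'$ as $\lambda\to0$. The norm of $\dB{s}$ is $\sup_j2^{js}\|\dot\Delta_jf\|$; thus $\|f\|_{\dB{-d/2}}\lesssim\|\hat f\|_{L^\infty}\le\|f\|_{L^1}$. On a time interval we use the spaces
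\[
X^s=L^\infty_t\dH^s\cap L^2_t\dH^{s+1},\qquad Y^s=L^1_t\dH^s+L^2_t\dH^{s-1}.
\]

\begin{Theorem}\label{main}
Let $d\ge2$ and let $\ell\geq 3$ be an integer. There are $\delta_0,\delta_1,C>0$, with $C\delta_0\le\delta_1$ and depending only on $d$, $\ell$ and the coefficients, with the following property. If
\begin{equation}\label{small}
K_0:=\|n_0\|_{L^\infty}+\|W_0\|_{\dH^{d/2-1}}\le\delta_0,
\end{equation}
then \eqref{sys} has a global solution, classical for $t>0$, with $W\in C([0,\infty);\dH^{s_c})$ and
\begin{gather}
\|n\|_{L^\infty(\R_+\times\R^d)}+\|W\|_{X^{s_c}(\R_+)}\le CK_0,\label{glob}\\
\|\nabla^kW(t)\|\le CK_0\,t^{-(k-s_c)/2}\qquad(s_c<k\le\ell).\label{smooth}
\end{gather}
It is the only solution for which the left side of \eqref{glob} is at most $\delta_1$. If $\nabla^kW_0\in L^2$ for some $0\le k\le\ell$, then $\|W\|_{X^k(\R_+)}\le C\|\nabla^kW_0\|$.
\begin{itemize}
\item \textbf{Upper bounds.} Suppose also that $n_0\in L^2$ and $W_0\in\dB{-s}$ for some $0<s\le d/2$, with norms of any size. Then for $t\ge1$, with a constant $C'$ depending on $s$ and the data,
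\begin{align}
\|\nabla^k(W,\rho^\pm-\bar\rho^\pm,N)(t)\|&\le C't^{-(s+k)/2}&&(0\le k\le\ell),\label{up1}\\
\|\nabla^k(R^\pm-1)(t)\|&\le C't^{-(s+k-1)/2}&&(0\le k\le\ell+1).\label{up2}
\end{align}
\item \textbf{Lower bounds.} Suppose that $n_0,u_0^\pm\in L^1$, with norms of any size, and let $m_0=\int N_0\,dx$. The limits $M^\pm=\lim_{t\to\infty}\widehat{u^\pm}(t,0)$ exist, and
\begin{equation}\label{mom}
\begin{gathered}
M^++M^-=\int(R_0^+u_0^++R_0^-u_0^-)\,dx,\\
\Big|M^\pm-\int u_0^\pm dx\Big|\le C\big(\|n_0\|_{L^1\cap H^1}+\|(u_0^+,u_0^-)\|_{L^1\cap L^2}\big)^2 .
\end{gathered}
\end{equation}
For $0\le k\le\ell$, and also for $k=\ell+1$ in \eqref{low3}, the following limits exist and are finite, and
\begin{align}
\lim_{t\to\infty}t^{\frac d4+\frac k2}\|\nabla^k(P-\bar P)\|>0&\iff(m_0,\ \bar\alpha^+M^++\bar\alpha^-M^-)\ne0,\label{low1}\\
\lim_{t\to\infty}t^{\frac d4+\frac k2}\|\nabla^ku^\pm\|>0&\iff(m_0,M^+,M^-)\ne0,\label{low2}\\
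\lim_{t\to\infty}t^{\frac d4+\frac{k-1}2}\|\nabla^k(R^\pm-1)\|>0&\iff\bar\rho^+M^+\ne\bar\rho^-M^-.\label{low3}
\end{align}
In \eqref{low1}, $P-\bar P$ may be replaced by $\rho^\pm-\bar\rho^\pm$ or by $N$.
\end{itemize}
\end{Theorem}

\begin{remark}
The smallness conditions of \cite{LWWZ,WWZ,XC} each imply \eqref{small}. The converse fails. For fixed test functions $\psi,\Phi$, the data $n_0^\pm=\pm h\bar\rho^\pm\psi(\lambda x)$, $u_0^\pm=h\lambda\Phi(\lambda x)$ have $P_0=\bar P$ and $K_0$ independent of $\lambda$. Their $H^3\times H^2$ norm is unbounded both as $\lambda\to0$ and as $\lambda\to\infty$.

The decay theorem of \cite{WWZ} corresponds to $d=3$ and $s=\frac32-s'\in[\frac12,\frac32]$. The bounds \eqref{up1}--\eqref{up2} remove the low-frequency smallness, the restriction $s'\le1$, and the special assumption at $s'=\frac12$. They also cover higher derivatives and $d=2$.
\end{remark}

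\begin{remark}
The lower bounds in \cite{LWWZ} assume that the Fourier transform of $\Lambda^{-1}\dv u_0^-$ tends to a positive constant at $\xi=0$. This cannot happen for $u_0^-\in L^1$, because the limit along a unit direction $\omega$ is $i\omega\cdot\widehat{u_0^-}(0)$, which is odd in $\omega$. By \eqref{mom}, condition \eqref{low2} holds whenever $m_0$ or the total momentum is nonzero. All three conditions hold for $n_0=0$, $u_0^+=h\Phi$, $u_0^-=0$ if $\int\Phi\ne0$ and $h\neq0$ is small. For these data and $d=2$, the norm $\|R^\pm(t)-1\|$ tends to a \emph{positive} constant.

The rate $t^{-d/4}$ stated for $\|n\|$ in the arXiv version of \cite{XC} is incompatible with \eqref{low3}. We use no result of that paper.
\end{remark}

The proof has four steps. First, an effective velocity of Bresch--Desjardins type (see \cite{BDZ}) turns \eqref{sys} into $\partial_tU+L(AU)+\D U=\G$. Here $L$ is skew-adjoint of order one, $A=A(n)$ is symmetric, and $\D$ is strongly elliptic. The term $L((A-I)U)$ has one derivative too few to be a perturbation under parabolic scaling. We keep it in the linear part and prove estimates that are uniform in time in homogeneous Sobolev spaces of positive and negative order (Proposition \ref{lin}). This is the main step. Using the variable-coefficient acoustic operator as a derivative is an idea of M\'etivier--Schochet \cite{MS}; see also \cite{Al}. We use it to shift the Sobolev index by one in either direction, and we interpolate in between.

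Second, the same idea gives a Lyapunov functional for each derivative. As in \cite{WWZ}, these functionals do not contain $\|n\|$. They are converted into decay by the interpolation method of \cite{GW,SS}.

Third, we bound $n$ in $L^\infty$, which $\dH^{d/2}$ does not control. For a single Korteweg fluid with bounded initial density, compare \cite{Ha}.

Finally, we reach the endpoint $s=d/2$ and compare the solution with a diffusion wave in the sense of Hoff--Zumbrun \cite{HZ}. In the plane this comparison uses the dispersion of sound waves.

\section{Spectral analysis and linear $L^2$ estimates.}

\subsection{Reformulation}
The letter $g$ denotes scalar or tensor-valued functions of $n$, real analytic near $0$, which may change from line to line. The algebraic constraints give
\[
N=\sum_\pm R^\pm\Big(\frac1{\bar\rho^\pm}-\frac1{\rho^\pm(P)}\Big).
\]
Each bracket is $P-\bar P$ times a positive analytic function of $P$. Hence, for an analytic $\kappa>0$,
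\[
P-\bar P=\kappa(n)N,\qquad \nabla P/\rho^\pm=\nabla\big(\bar\alpha^\pm\kappa(n)N+g(n)N^2\big).
\]
Put $\bar\kappa=\kappa(0)$, $\nu_1^\pm=\bar\alpha^\pm\mu^\pm$ and $\nu^\pm=\bar\alpha^\pm(2\mu^\pm+\lambda^\pm)$. Fix $0<\varepsilon<\min_\pm\min\{\nu^\pm,\sigma^\pm/\nu^\pm\}$ and define
\begin{gather*}
a^\pm=\bar\alpha^\pm\sqrt{\bar\kappa},\quad b^\pm=\sqrt{\sigma^\pm-\varepsilon(\nu^\pm-\varepsilon)},\quad \mathcal A^\pm=\nu_1^\pm\Delta+(\nu^\pm-\nu_1^\pm-\varepsilon)\nabla\dv,\\
\theta=\sqrt{\bar\kappa}\,N,\quad v^\pm=u^\pm+\varepsilon\nabla\log R^\pm,\quad z^\pm=b^\pm\nabla n^\pm,\quad U=(\theta,v^+,v^-,z^+,z^-).
\end{gather*}
Then $U=g(n)W$ and $W=g(n)U$, and $\nabla n$ is linear in $U$. Using $\partial_t\log R^\pm=-\dv u^\pm-u^\pm\cdot\nabla\log R^\pm$, we rewrite \eqref{sys} as
\begin{equation}\label{nv}
\left\{\begin{aligned}
&\partial_tn^\pm+\dv(R^\pm v^\pm)-\varepsilon\Delta n^\pm=0,\\
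&\partial_tv^\pm+a^\pm\nabla(\kappa\theta/\bar\kappa)-\mathcal A^\pm v^\pm-b^\pm\nabla\dv z^\pm=G^\pm,
\end{aligned}\right.
\end{equation}
where, omitting the signs,
\begin{align*}
G={}&-u\cdot\nabla u-\varepsilon\nabla(u\cdot\nabla\log R)-\nabla(g(n)N^2)\\
&+R^{-1}\dv(\alpha\tau)-\bar\alpha\dv\tau-\varepsilon(\nu-\varepsilon)\nabla\Delta(\log R-n).
\end{align*}
Consequently
\begin{equation}\label{U}
\partial_tU+L(AU)+\D U=\G,\qquad A=\operatorname{diag}(\kappa/\bar\kappa,R^+,R^-,1,1),
\end{equation}
with
\begin{align*}
LU&=(a^+\dv v^++a^-\dv v^-,\ a^\pm\nabla\theta,\ 0,\ 0),\\
\D U&=(-\varepsilon\Delta\theta,\ -\mathcal A^\pm v^\pm-b^\pm\nabla\dv z^\pm,\ -\varepsilon\Delta z^\pm+b^\pm\nabla\dv v^\pm),\\
\G&=(0,\ G^\pm,\ -b^\pm\nabla\dv(n^\pm v^\pm)).
\end{align*}
The operator $L$ is skew-adjoint. The terms with $b^\pm$ cancel in $\langle\D U,U\rangle$, so for some $c_0>0$
\begin{equation}\label{ell}
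\operatorname{Re}\D(\xi)\ge c_0|\xi|^2,\qquad|\D(\xi)|\le c_0^{-1}|\xi|^2 .
\end{equation}
We only need the form of $\G$. With brackets denoting multilinear expressions, $\G=\mathcal KU$, where
\begin{equation}\label{K}
\mathcal KV=g_1(n)\nabla^2V+g_2(n)[U,\nabla V]+g_3(n)[U,U,V],\qquad g_1(0)=0.
\end{equation}
We can also write $\G=\dv\G_1+\G_0$, where
\begin{equation}\label{G01}
\G_1=g_4(n)\nabla U+g(n)[U,U],\qquad \G_0=g(n)[U,\nabla U]+g(n)[U,U,U],
\end{equation}
$g_4(0)=0$, and only the $v^\pm$ components of $\G_0$ are nonzero.

\subsection{Spectral analysis}
Let $c^2=(a^+)^2+(a^-)^2$, $e^\pm=a^\pm/c$ and $\omega=\xi/|\xi|$. The symbol $L(\xi)$ has the simple eigenvalues $\pm ic|\xi|$, with eigenvectors $(1,\pm e^+\omega,\pm e^-\omega,0,0)$. Its other eigenvalues vanish. Denote the orthogonal eigenprojections by $\Pi_\pm$ and $\Pi$, and put $Q=\Pi_++\Pi_-=I-\Pi$. Then
\begin{equation}\label{LQ}
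\Pi L=L\Pi=0,\qquad L^2=-c^2\Lambda^2Q.
\end{equation}
Let $\bar\D=\Pi\D\Pi+\Pi_+\D\Pi_++\Pi_-\D\Pi_-$. For a constant real vector $M=(M_\theta,M^+,M^-,0,0)$ define $U_*$ and $V_*$ by
\[
\widehat{U_*}=e^{-t(L+\bar\D)(\xi)}M,\qquad\widehat{V_*}=e^{-t(L+\D)(\xi)}\phi(\xi)M.
\]

We compute $U_*=(\theta_*,v_*^\pm,z_*^\pm)$. Set
\begin{gather*}
M_a=e^+M^++e^-M^-,\qquad M_s=e^-M^+-e^+M^-,\qquad \nu_a=\tfrac12\big((e^+)^2\nu^++(e^-)^2\nu^-\big),\\
\nu_s=(e^-)^2\nu^++(e^+)^2\nu^-,\qquad \sigma_s=(e^-)^2\sigma^++(e^+)^2\sigma^-.
\end{gather*}
One has $\Pi_\pm\D\Pi_\pm=\nu_a|\xi|^2\Pi_\pm$, and the transverse parts of $v_*^\pm$ solve heat equations. The remaining unknowns are $w=\omega\cdot(e^-\widehat{v_*^+}-e^+\widehat{v_*^-})$ and $\zeta^\pm=\omega\cdot\widehat{z_*^\pm}$. In the variable $|\xi|^2t$ they solve
\[
w'+(\nu_s-\varepsilon)w+e^-b^+\zeta^+-e^+b^-\zeta^-=0,\qquad(\zeta^\pm)'+\varepsilon\zeta^\pm=\pm b^\pm e^\mp w .
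\]
Hence $\zeta^\pm=\pm b^\pm e^\mp y\,\omega\cdot M_s$ and $w=(y'+\varepsilon y)\,\omega\cdot M_s$, where $y$ is the exponentially decaying solution of
\[
y''+\nu_sy'+\sigma_sy=0,\qquad y(0)=0,\quad y'(0)=1.
\]
Define $n_*^\pm$ and $u_*^\pm$ by $z_*^\pm=b^\pm\nabla n_*^\pm$ and $u_*^\pm=v_*^\pm-\varepsilon\nabla n_*^\pm$. We obtain
\begin{equation}\label{prof}
\begin{aligned}
\widehat{\theta_*}&=e^{-\nu_a|\xi|^2t}\big(M_\theta\cos c|\xi|t-i\,\omega\cdot M_a\sin c|\xi|t\big),\\
\widehat{u_*^\pm}&=e^{-\nu_1^\pm|\xi|^2t}\big(M^\pm-(\omega\cdot M^\pm)\omega\big)\pm e^\mp y'(|\xi|^2t)(\omega\cdot M_s)\omega\\
&\quad+e^\pm\, e^{-\nu_a|\xi|^2t}\big(\omega\cdot M_a\cos c|\xi|t-iM_\theta\sin c|\xi|t\big)\omega,\\
\widehat{n_*^\pm}&=\mp i\,e^\mp\,|\xi|^{-1}y(|\xi|^2t)\,\omega\cdot M_s .
\end{aligned}
\end{equation}

\begin{Lemma}\label{spec}
For $t\ge1$ and $k\ge0$,
\[
\|\nabla^kV_*\|+t^{1/2}\|\nabla^k(V_*-U_*)\|\lesssim|M|\,t^{-d/4-k/2}.
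\]
If $d=2$, then also $\|QV_*\|_{L^\infty}\lesssim|M|\,t^{-5/4}$.
\end{Lemma}

\begin{proof}
By \eqref{ell}, the exponentials of $-t(L+\D)(\xi)$ and $-t(L+\bar\D)(\xi)$ have norm at most $e^{-c_0|\xi|^2t}$. The matrix $\D-\bar\D$ has no diagonal blocks with respect to the eigenspaces of $L(\xi)$. Dividing its blocks by the differences of the eigenvalues gives $\Theta(\xi)=O(|\xi|)$ with $[L,\Theta]=\D-\bar\D$. Thus
\[
(L+\D)(I-\Theta)-(I-\Theta)(L+\bar\D)=O(|\xi|^3),
\]
and Duhamel's formula yields
\begin{equation}\label{avg}
\big|e^{-t(L+\D)(\xi)}-e^{-t(L+\bar\D)(\xi)}\big|\lesssim|\xi|e^{-c_0|\xi|^2t/2}.
\end{equation}
Plancherel's theorem gives the first claim.

For $d=2$, \eqref{avg} gives $\|Q(V_*-U_*)\|_{L^\infty}\lesssim|M|t^{-3/2}$. Moreover $\widehat{QU_*}=\sum_\pm e^{\mp ic|\xi|t-\nu_a|\xi|^2t}\Pi_\pm(\omega)M$. By Lemma \ref{tools}(c), rescaled, and the decay of the heat semigroup on dyadic blocks, there is $c'>0$ such that
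\[
\|QU_*\|_{L^\infty}\lesssim|M|\sum_{j\in\mathbb Z}2^{2j}(2^jt)^{-1/2}e^{-c'4^jt}\lesssim|M|t^{-5/4}.\qedhere
\]
\end{proof}

\subsection{Linear $L^2$ estimates with variable coefficients}
Enlarging $\ell$ only strengthens the conclusions of Theorem \ref{main}, so we assume $\ell\ge d+3$. We call a solution of \eqref{nv} \emph{regular} if, locally in time, $n\in C_tH^{\ell+1}$ and $U\in C_tH^\ell\cap L^2_tH^{\ell+1}$. In this subsection and in Section 3 we fix a regular solution on $I=[t_0,t_1]$ such that
\begin{equation}\label{apriori}
\|n\|_{L^\infty(I\times\R^d)}+\|U\|_{X^{s_c}(I)}\le\delta,
\end{equation}
where $\delta$ is small. No constant depends on $I$. Put $s^*=\frac d2-\frac1{16}$ and
\[
B=QAQ+\Pi,\qquad\Gamma=B^{-1}Q(A-I)\Pi .
\]
The operator $B(t)$ is symmetric and close to the identity on $L^2$, and $B\Pi=\Pi B=\Pi$. By \eqref{LQ},
\begin{equation}\label{BG}
LB(I+\Gamma)=LA,\qquad\Gamma L=0,\qquad\Gamma^2=0 .
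\end{equation}

\begin{Proposition}\label{lin}
If $\delta$ is small enough, the following statements hold.
\begin{itemize}
\item[(i)] For $-s^*-1\le s\le s^*$, the equation $\partial_tZ+LBZ+\D Z=F$ is well posed in $X^s$, and $\|Z\|_{X^s}\lesssim\|Z(t_0)\|_{\dH^s}+\|F\|_{Y^s}$.
\item[(ii)] For $|s|\le s^*$, the equation $\partial_tV+L(AV)+\D V=\mathcal KV$ is well posed in $X^s$, and $\|V\|_{X^s}\lesssim\|V(t_0)\|_{\dH^s}$.
\end{itemize}
For $s$ in the interior of the respective ranges, the two propagators are bounded on $\dB{s}$, uniformly in time.
\end{Proposition}

\begin{proof}
\emph{Step 1. Bounds on the operators.}
By \eqref{nv} and Lemma \ref{prod}, $\|n\|_\M\lesssim\delta$, where $\M$ is the algebra defined in the appendix. Hence $\|A-I\|_\M\lesssim\delta$. By \eqref{K} and the same lemma,
\begin{equation}\label{Kb}
\|\mathcal KV\|_{Y^s}\lesssim\delta\|V\|_{X^s}\qquad(|s|\le s^*).
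\end{equation}
For a family of operators $T(t)$ with time derivative $\dot T$, let $\|T\|_*$ be the supremum over $|s|\le s^*$ of
\[
\sup_t\|T(t)\|_{\dH^s\to\dH^s}+\|T\|_{X^s\to X^s}+\|T\|_{Y^s\to Y^s}+\|\dot T\|_{X^s\to Y^s}.
\]
This norm is submultiplicative by the Leibniz rule. It is finite for $\Pi$ and $Q$, and $\|A-I\|_*\lesssim\delta$ by Lemma \ref{prod}. A Neumann series gives
\[
\|B-I\|_*+\|B^{-1}-I\|_*+\|\Gamma\|_*\lesssim\delta .
\]
Since $\D:X^s\to Y^s$ is bounded, it follows that
\begin{equation}\label{comm}
\|[\partial_t+\D,B]Z\|_{Y^s}+\|[\partial_t+\D,\Gamma]Z\|_{Y^s}\lesssim\delta\|Z\|_{X^s}\qquad(|s|\le s^*).
\end{equation}
Let $\mathcal Z^s=\{Z\in X^s:\partial_tZ\in Y^s\}$. This space is contained in $C(I;\dH^s)$, and for $|s|\le s^*$ it is preserved by $B^{\pm1}$ and $\Gamma$.

\emph{Step 2. Solvability.}
By \eqref{ell} and the energy inequality, $\partial_t+\D$ is solvable in $\mathcal Z^s$ for every $s$, with the estimate in (i). On a subinterval of length $T$,
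\[
\|LBZ\|_{Y^s}\lesssim T^{1/2}\|BZ\|_{L^2_t\dH^{s+1}}\lesssim T^{1/2}\|Z\|_{X^s}.
\]
The last inequality uses the boundedness of $B$ on $X^s$ if $|s|\le s^*$, and on $\dH^{s+1}$ if $|s+1|\le s^*$. The term $L(AV)$ is treated in the same way, and $\mathcal K$ by \eqref{Kb}. So Picard iteration on successive short intervals solves both equations uniquely in $\mathcal Z^s$. The iterates do not depend on $s$, and hence the solutions for different $s$ are consistent. It remains to show that the bounds do not depend on $I$.

\emph{Step 3. The index $0$.}
We prove (i) simultaneously for all Fourier multipliers $\D$ satisfying \eqref{ell}. Write $\mathcal P_\D=\partial_t+LB+\D$, and let $(C_s)$ be the assertion that
\[
\|Z\|_{X^s}\lesssim\|Z(t_0)\|_{\dH^s}+\|\mathcal P_\D Z\|_{Y^s}
\]
for all such $\D$ and all $Z\in\mathcal Z^s$. Since $\langle LBZ,BZ\rangle=0$,
\[
\tfrac12\tfrac d{dt}\langle BZ,Z\rangle+\langle\D Z,Z\rangle=\langle\mathcal P_\D Z,BZ\rangle+\tfrac12\langle\dot BZ,Z\rangle-\langle\D Z,(B-I)Z\rangle .
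\]
By Step 1, the time integral of the right side is at most $C\|\mathcal P_\D Z\|_{Y^0}\|Z\|_{X^0}+C\delta\|Z\|_{X^0}^2$. This proves $(C_0)$.

\emph{Step 4. Shifting the index.}
We claim that $(C_s)$ and $(C_{s-1})$ are equivalent when $|s|\le s^*$. By \eqref{LQ}, $J=c^{-1}\Lambda^{-1}L+\Pi$ is a unitary Fourier multiplier. Therefore $\D\mapsto\D'=J\D J^*$ is a bijection of the class \eqref{ell}. Since $B$ commutes with $\Pi$,
\[
\Lambda JBL=c^{-1}LBL=LB\Lambda J .
\]
Hence $\mathcal T=\Lambda JB$ satisfies
\[
\mathcal P_{\D'}\mathcal TZ=\mathcal T\mathcal P_\D Z+\Lambda J[\partial_t+\D,B]Z .
\]
By Step 1, $\mathcal T$ is an isomorphism from each of $\dH^s$, $X^s$, $Y^s$, $\mathcal Z^s$ onto the corresponding space of index $s-1$. By \eqref{comm}, the last term has norm $O(\delta)\|Z\|_{X^s}$ in $Y^{s-1}$. It can be absorbed in either direction, which proves the claim.

In particular $(C_{-1})$ holds. Apply complex interpolation to the solution operator of Step 2, with data in $\dH^s$, $L^1_t\dH^s$ or $L^2_t\dH^{s-1}$, and with values $Z(t)\in\dH^s$ or $Z\in L^2_t\dH^{s+1}$. This gives $(C_s)$ for $-1\le s\le0$. At most $d$ further applications of the claim give $(C_s)$ for $-s^*-1\le s\le s^*$. This proves (i).

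\emph{Step 5. The original operator.}
By \eqref{BG},
\[
\mathcal P_\D(I+\Gamma)V=(I+\Gamma)(\partial_t+LA+\D)V+[\partial_t+\D,\Gamma]V .
\]
If $V$ solves the equation in (ii), the right side has norm $O(\delta)\|V\|_{X^s}$ in $Y^s$, by \eqref{Kb} and \eqref{comm}. Since $(I+\Gamma)^{-1}=I-\Gamma$, (ii) follows from (i). The Besov bounds follow by real interpolation.
\end{proof}

\section{Energy estimates for the nonlinear system.}

A \emph{monomial of weight $p$ and degree $j\ge1$} is an expression $g(n)[\nabla^{k_1}U,\dots,\nabla^{k_j}U]$ with $\sum_i(k_i+1)=p$. We call it \emph{small} if $j\ge2$ or $g(0)=0$, and we write $\Rm_p$ for any finite sum of small monomials of weight $p$. Since $\nabla n$ is linear in $U$, we have $\nabla\Rm_p=\Rm_{p+1}$. Also $\G=\Rm_3$, $\G_1=\Rm_2$, and $\partial_tA$ is a sum of monomials of weight $2$. By Lemma \ref{moser},
\begin{equation}\label{R}
\|\Rm_p\|\lesssim\big(\|n\|_{L^\infty}+\|U\|_{\dH^{s_c}}\big)\|\nabla^{p-1}U\|\lesssim\delta\|\nabla^{p-1}U\|.
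\end{equation}
The same holds with $W$ in place of $U$. In particular $\|\nabla^kU\|\sim\|\nabla^kW\|$.

\begin{Lemma}\label{lyap}
Assume \eqref{apriori}, with $\delta$ small depending on $\ell$. For $0\le k\le\ell$ there is a functional $E_k\sim\|\nabla^kU\|^2$ such that
\[
\frac d{dt}E_k+c_0c^{2k}\|\Lambda^{k+1}U\|^2\le0 .
\]
\end{Lemma}

\begin{proof}
Let $E_0=\langle AU,U\rangle$. We pair \eqref{U} with $AU$ and use $\langle L(AU),AU\rangle=0$:
\[
\tfrac12E_0'+\langle\D U,U\rangle=\tfrac12\langle\dot AU,U\rangle-\langle\D U,(A-I)U\rangle-\langle\G_1,\nabla(AU)\rangle+\langle\G_0,AU\rangle .
\]
Integrate the second term by parts. Then \eqref{R} and Lemma \ref{moser} with $p=2$ bound the right side by $C\delta\|\nabla U\|^2$.

For $k\ge1$ let
\[
T_k=(LA)^kU,\qquad E_k=\langle AT_k,T_k\rangle+c^{2k}\|\Lambda^k\Pi U\|^2 .
\]
Both $T_k$ and $AT_k$ have the form $L^kU+\Rm_{k+1}$, and $(L^k)^*L^k=c^{2k}\Lambda^{2k}Q$. Hence $E_k=(1+O(\delta))c^{2k}\|\Lambda^kU\|^2$.

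Apply $(LA)^k$ to \eqref{U}. This operator commutes with $LA$, and
\[
[\partial_t,(LA)^k]U=L\Rm_{k+2},\qquad(LA)^k(\G-\D U)=-L^k\D U+L\Rm_{k+2}.
\]
Thus $\partial_tT_k+L(AT_k)+L^k\D U=L\Rm_{k+2}$. Pairing with $AT_k$ gives
\begin{align*}
\tfrac12\tfrac d{dt}\langle AT_k,T_k\rangle+c^{2k}\langle\D\Lambda^kU,Q\Lambda^kU\rangle
={}&\tfrac12\langle\dot AT_k,T_k\rangle+\langle L^k\D U,\Rm_{k+1}\rangle\\
&-\langle\Rm_{k+2},L(AT_k)\rangle .
\end{align*}
The right side is at most $C\delta\|\nabla^{k+1}U\|^2$. For its first term use Lemma \ref{moser} with $p=k+2$. For the other two use \eqref{R}, after an integration by parts in the second. Next, $\Pi L=0$ implies
\[
\tfrac12\tfrac d{dt}\|\Lambda^k\Pi U\|^2+\langle\D\Lambda^kU,\Pi\Lambda^kU\rangle=\langle\Lambda^{k-1}\G,\Lambda^{k+1}\Pi U\rangle\le C\delta\|\nabla^{k+1}U\|^2 .
\]
Multiply this by $c^{2k}$ and add it to the previous identity. The principal terms sum to $c^{2k}\langle\D\Lambda^kU,\Lambda^kU\rangle$, and \eqref{ell} completes the proof. The computation is legitimate because $T_k\in L^2_tH^1$ and $\partial_tT_k\in L^2_tH^{-1}$.
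\end{proof}

\begin{Lemma}\label{dec}
Assume \eqref{apriori} and $\sup_I\|U\|_{\dB{-s}}\le K$. If $0\le k\le\ell$ and $k+s>0$, then
\[
\|\nabla^kU(t)\|\lesssim K(t-t_0)^{-(k+s)/2}.
\]
\end{Lemma}

\begin{proof}
Splitting frequencies gives $\|\Lambda^kU\|^{k+s+1}\lesssim K\|\Lambda^{k+1}U\|^{k+s}$. By Lemma \ref{lyap}, $E_k'+c'K^{-2/(k+s)}E_k^{1+1/(k+s)}\le0$ for some $c'>0$. Integrate this inequality.
\end{proof}

\begin{Lemma}\label{close}
Assume \eqref{apriori} with $t_0=0$. With constants independent of $\delta$,
\begin{gather*}
\|n\|_{L^\infty(I\times\R^d)}+\|U\|_{X^{s_c}}\lesssim\|n_0\|_{L^\infty}+\|U_0\|_{\dH^{s_c}},\\
\|\nabla^kU(t)\|\lesssim t^{-(k-s_c)/2}\|U_0\|_{\dH^{s_c}}\qquad(s_c<k\le\ell).
\end{gather*}
\end{Lemma}

\begin{proof}
Since $\G=\mathcal KU$, Proposition \ref{lin}(ii) applies to $U$ and gives $\|U\|_{X^{s_c}}\lesssim\|U_0\|_{\dH^{s_c}}$. Lemma \ref{dec} with $s=-s_c$ gives the second estimate.

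To bound $n(t)$, take $\lambda=t^{-1/2}$. For the high frequencies,
\[
\|(1-S_\lambda)n(t)\|_{L^\infty}\lesssim\lambda^{s_c-\ell}\|\nabla^\ell U(t)\|\lesssim\|U_0\|_{\dH^{s_c}}.
\]
For the low frequencies we use the mass equations,
\begin{equation}\label{mass}
n^\pm(t)=n_0^\pm-\dv\int_0^tR^\pm u^\pm\,d\tau .
\end{equation}
Bernstein's inequality and the embedding $\dH^{s_c}\subset L^d$ give
\[
\|S_\lambda n(t)\|_{L^\infty}\lesssim\|n_0\|_{L^\infty}+\lambda^2t\sup_{\tau\le t}\|U(\tau)\|_{L^d}\lesssim\|n_0\|_{L^\infty}+\|U_0\|_{\dH^{s_c}}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}.}

\subsection{Proof of global existence and uniqueness}
By Lemmas \ref{tools}(b) and \ref{prod}, and analyticity of the coefficients, $U$ and $W$ have equivalent norms in $\dH^{s_c}$ and in $X^{s_c}$. We work with $(n,U)$.

\emph{Regular data.}
Let $n_0\in H^{\ell+1}$ and $v_0^\pm\in H^\ell$, with $\|n_0\|_{L^\infty}$ small. A regular solution exists on an interval whose length depends only on these norms. This is the standard contraction argument for Korteweg systems; compare \cite{HL}. Indeed, by \eqref{ell} the linear part maps sources in $L^2_tH^{\ell-1}$ to solutions $U\in C_tH^\ell\cap L^2_tH^{\ell+1}$. On $[0,T]$ the nonlinear terms are bounded in $L^2_tH^{\ell-1}$ by $C\|n\|_{L^\infty}\|U\|_{L^2_tH^{\ell+1}}+O(T^{1/2})$. Differences are estimated in the same way, using $\|n(t)-n_0\|_{L^\infty}\lesssim t^{1/2}\|\partial_tn\|_{L^2_tH^{\ell-1}}$.

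If $K_0$ is small compared with $\delta$, Lemma \ref{close} and continuity show that \eqref{apriori} persists. Lemma \ref{lyap} bounds $U$ in $H^\ell$. By \eqref{mass},
\begin{equation}\label{nL2}
\|n(t)\|\le\|n_0\|+Ct^{1/2}\|U_0\|.
\end{equation}
So the solution is global, and Lemmas \ref{lyap} and \ref{close} give the estimates in the first part of the theorem.

\emph{General data.}
Apply $S_j-S_{1/j}$ to $(n_0,v_0^\pm)$, with $j\to\infty$. Since $U$ is linear in $(n,v^\pm)$, this gives regular data that are uniformly small in the sense of \eqref{small} and converge in $\mathcal S'$. The corresponding solutions $(n_j,U_j)$ satisfy the above estimates uniformly.

Put $r=s_c-\frac12$. By \eqref{G01}, Lemmas \ref{tools} and \ref{prod}, and the embedding $X^{s_c}\subset L^4_t\dH^{s_c+1/2}$, every solution satisfying \eqref{apriori} has
\begin{equation}\label{dt}
\partial_tU\in L^\infty_t\dH^{s_c-1}+L^2_t\dH^{s_c-1}+L^{4/3}_t\dH^{r},\qquad\partial_tn\in L^2_t\dH^{s_c},
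\end{equation}
with uniform bounds. By the Aubin--Lions lemma, a subsequence of $(n_j,U_j)$ converges in $L^2_{\rm loc}$ in space-time, and locally uniformly in time in the sense of distributions. Moreover $n_j$ is bounded, $\nabla U_j$ converges weakly in $L^2_{\rm loc}$, and $U_j$ is bounded in $L^4_tL^{2d}$. This suffices to pass to the limit in \eqref{U} and \eqref{G01}. The limit attains the initial data and inherits the estimates. It is classical for $t>0$ by \eqref{smooth}. Finally $U$ and $W$ belong to $\mathcal Z^{s_c}$ on finite intervals, which gives continuity in time.

\emph{Uniqueness.}
Let $(n_i,U_i)$, $i=1,2$, satisfy \eqref{apriori} on $[0,T]$ and have the same data. Put $\tilde n=n_1-n_2$ and $\tilde U=U_1-U_2$. By \eqref{dt} for the low frequencies and \eqref{apriori} for the high ones, $\tilde U\in X^r$. By \eqref{mass}, $\tilde n$ has no constant part, so $\|\tilde n\|_{X^{r+1}}\lesssim\|\tilde U\|_{X^r}$. Note that $r$ and $r+1$ lie in $[-s^*,s^*]$.

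Each difference $f=g(n_1)-g(n_2)$ is $\tilde n$ times an element of $\M$. Lemmas \ref{tools} and \ref{prod} therefore give
\[
\|f\|_{X^{r+1}}+\|fU_i\|_{X^r}\lesssim\|\tilde U\|_{X^r}.
\]
The difference solves
\[
(\partial_t+\D)\tilde U=-L\big(A_1\tilde U+(A_1-A_2)U_2\big)+\mathcal K^{(1)}\tilde U+(\mathcal K^{(1)}-\mathcal K^{(2)})U_2,
\]
where $\mathcal K^{(i)}$ is the operator \eqref{K} for the $i$-th solution. The first term on the right is $O(T^{1/2})\|\tilde U\|_{X^r}$ in $L^1_t\dH^r$. The second is estimated by \eqref{Kb}. Up to factors in $\M$, the last consists of the terms
\[
f\nabla^2U_2=\nabla(f\nabla U_2)-\nabla f\,\nabla U_2,\qquad V\nabla U_2,\qquad VU_iU_2,\qquad V\in\{\tilde U,fU_j\}.
\]
By the third inequality in Lemma \ref{prod}, at the indices $r+1$ and $r$, all of these are $O(\delta)\|\tilde U\|_{X^r}$ in $Y^r$. Thus $\|\tilde U\|_{X^r}\lesssim(T^{1/2}+\delta)\|\tilde U\|_{X^r}$. Hence $\tilde U$ and $\tilde n$ vanish on an interval of fixed length, and by iteration for all times.

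\subsection{Proof of upper bounds on decay rates}
The assumptions give $W_0\in L^2$. Up to a constant matrix, $U_0$ differs from $W_0$ by an element of $L^1\cap L^2$, so $U_0\in\dB{-s}\cap L^2$. By \eqref{smooth} and \eqref{nL2}, the solution is regular on $[1,\infty)$. Also $U\in X^0(\R_+)$.

It suffices to prove that
\begin{equation}\label{goal}
\sup_{t\ge1}\|U(t)\|_{\dB{-s}}<\infty .
\end{equation}
Indeed, Lemmas \ref{lyap} and \ref{dec} then give \eqref{up1} for $U$. By \eqref{R} the same bound holds for $W$, $\rho^\pm-\bar\rho^\pm$ and $N$, which all have the form $g(n)U$. This also proves \eqref{up2} for $k\ge1$. For $k=0$ we use $\|(1-S_\lambda)n\|\lesssim\lambda^{-1}\|U\|$ and
\begin{equation}\label{nlow}
\|S_\lambda n(t)\|\lesssim
\begin{cases}
\lambda^{s-1}\|U(t)\|_{\dB{-s}}&(s>1),\\[1mm]
\|S_\lambda n_0\|+\lambda\int_0^t\|U\|\,d\tau&(s\le1),
\end{cases}
\end{equation}
where the second line comes from \eqref{mass}. Taking $\lambda=t^{-1/2}$ gives \eqref{up2}.

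\emph{Step 1. The range $s\le s_1:=\frac d2-\frac18$.}
Apply Proposition \ref{lin}(ii) and Lemma \ref{dec} to the approximate solutions and pass to the limit. This gives \eqref{goal}, and more precisely
\begin{equation}\label{lindec}
\|\nabla^kU(t)\|\lesssim t^{-(s+k)/2}\|U_0\|_{\dB{-s}}\qquad(t>0,\ 0\le k\le\ell).
\end{equation}

\emph{Step 2. The range $s_1<s\le d/2$.}
We first look at finite times. By \eqref{G01} and \eqref{R},
\begin{equation}\label{GL1}
\|\G_0\|_{L^1}\lesssim\|U\|\|\nabla U\|,\qquad\|\G_1\|_{L^1}+\|(A-I)U\|_{L^1}\lesssim\|n\|\|U\|_{H^1}+\|U\|^2 .
\end{equation}
These quantities are integrable on finite time intervals. In Duhamel's formula
\begin{equation}\label{duh}
\hat U(t)=e^{-t(L+\D)}\hat U_0+\int_0^te^{-(t-\tau)(L+\D)}\big(\widehat{\G_0}+i\xi\cdot\widehat{\G_1}-L(\xi)\widehat{(A-I)U}\big)\,d\tau,
\end{equation}
the integral is therefore bounded for $|\xi|\le1$. Hence $U(1)\in\dB{-s}$.

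Now let $t\ge1$ and $m=A-I$. Step 1 applies with the index $s_1\ge\frac78$. Together with \eqref{R} and \eqref{smooth}, it gives for $j=0,1,2$
\begin{equation}\label{pre}
\begin{gathered}
\|\nabla^jU\|\lesssim t^{-(s_1+j)/2},\qquad\|\nabla^jm\|\lesssim t^{(1-s_1-j)/2},\qquad\|\partial_tm\|\lesssim t^{-(1+s_1)/2},\\
t^{j/2}\|\nabla^jm\|_{L^\infty}+t\|\partial_tm\|_{L^\infty}\lesssim\delta .
\end{gathered}
\end{equation}
Put $\Psi=\Gamma U$, $Z=U+\Psi$ and $\Phi=\Pi U-\Psi$. By \eqref{BG} and the definition of $\Gamma$,
\begin{equation}\label{Z}
\partial_tZ+LBZ+\D Z=H:=\G+(\partial_t+\D)\Psi,\qquad\Psi=Q(m\Phi).
\end{equation}
Thus $\Phi=\Pi U-Q(m\Phi)$. Multiplication by $m(t)$ has operator norm $O(\delta)$ for the norm $\sum_{j\le2}t^{j/2}\|\nabla^j\cdot\|$. Hence $\|\nabla^j\Phi\|\lesssim t^{-(s_1+j)/2}$ for $j\le2$. Since $\Pi L=0$,
\[
\partial_t\Phi=\Pi(\G-\D U)-Q(\partial_tm\,\Phi+m\,\partial_t\Phi),
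\]
and so $\|\partial_t\Phi\|\lesssim t^{-1-s_1/2}$. By \eqref{K}, \eqref{pre} and the Cauchy--Schwarz inequality,
\[
\|m\Phi\|_{L^1}\lesssim t^{1/2-s_1},\qquad\|\G\|_{L^1}+\|\partial_t(m\Phi)\|_{L^1}+\|\nabla^2(m\Phi)\|_{L^1}\lesssim t^{-1/2-s_1}.
\]
Estimating the factors $m$ in $L^\infty$ instead gives the corresponding $L^2$ bounds. Altogether,
\begin{equation}\label{H}
\|\hat\Psi\|_{L^\infty}+\|\Psi\|\lesssim t^{-3/8},\qquad\|\hat H\|_{L^\infty}+\|H\|\lesssim t^{-11/8}.
\end{equation}
In particular $H\in L^1(1,\infty;\dB{-s})$. The index $-s$ is interior to the range of Proposition \ref{lin}(i), even when $s=d/2$. Duhamel's formula for \eqref{Z} shows that $Z$ is bounded in $\dB{-s}$. So is $U=Z-\Psi$, which proves \eqref{goal}.

\subsection{Proof of lower bounds on decay rates}
Let $n_0,u_0^\pm\in L^1$. The upper bounds then hold with $s=d/2$. We prove \eqref{low1}--\eqref{low3} with $\ell-1$ in place of $\ell$, which suffices because $\ell$ is arbitrary.

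\emph{Step 1. The limiting mass and momenta.}
Since $\log R_0^\pm\in L^1$, the function $\hat U_0$ is continuous and $\hat U_0(0)=(\sqrt{\bar\kappa}\,m_0,\int u_0^+,\int u_0^-,0,0)$. By \eqref{duh}, $\hat U(t,\cdot)$ is continuous and
\[
\hat U(t,0)=\hat U_0(0)+\int_0^t\!\!\int\G_0\,dx\,d\tau .
\]
By \eqref{GL1}, the bound in $X^0$, and \eqref{lindec} with $s=s_1$,
\[
\int_0^\infty\|\G_0\|_{L^1}d\tau\lesssim\big(\|U_0\|+\|U_0\|_{\dB{-s_1}}\big)^2 .
\]
Hence $\hat U(t,0)\to M=(\sqrt{\bar\kappa}\,m_0,M^+,M^-,0,0)$. Also $\widehat{u^\pm}(t,0)=\widehat{v^\pm}(t,0)$, because $\widehat{z^\pm}(t,0)=0$ and $\log R^\pm-n^\pm\in L^1$. This proves the inequality in \eqref{mom}.

Add the momentum equations in \eqref{model} and use
\[
R\nabla\Delta R=\dv\big((R\Delta R+\tfrac12|\nabla R|^2)\mathrm{Id}-\nabla R\otimes\nabla R\big).
\]
We see that $\partial_t\sum R^\pm u^\pm$ is the divergence of a linear expression in $(U,\nabla U)$ plus a flux in $L^1_{t,\rm loc}L^1_x$. So the Fourier transform of $\sum R^\pm u^\pm$ at $\xi=0$ is constant in time. Since $\|n^\pm u^\pm\|_{L^1}\lesssim t^{(1-d)/2}\to0$, the identity in \eqref{mom} follows.

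\emph{Step 2. Convergence to the profile.}
Define $U_*$ and $V_*$ with this $M$. We claim that
\begin{equation}\label{asym}
\|\nabla^k(U-U_*)(t)\|=o(t^{-d/4-k/2})\qquad(0\le k\le\ell-1).
\end{equation}
By Lemma \ref{spec} we may replace $U_*$ by $V_*$. Since $L(B-I)=LmQ$, equation \eqref{Z} gives
\[
(\partial_t+LB+\D)(Z-V_*)=H':=H-L(m\,QV_*).
\]
If $d\ge3$, then $\|L(mQV_*)\|_{L^1}\lesssim\|m\|\|\nabla V_*\|+\|\nabla m\|\|V_*\|\lesssim t^{-d/2}$. If $d=2$, then $\|m\|$ is bounded, and Lemma \ref{spec} gives
\[
\|L(mQV_*)\|_{\dB{-1}}\lesssim\|m\|\|QV_*\|_{L^\infty}\lesssim t^{-5/4}.
\]
In both cases $H'\in L^1(1,\infty;\dB{-d/2})$, by \eqref{H}.

Given $\eta>0$, choose $T\geq1$ such that
\[
\sup_{t\ge T}\|\hat\Psi(t)\|_{L^\infty}+|\hat U(T,0)-M|+\int_T^\infty\|H'\|_{\dB{-d/2}}\,d\tau\le\eta .
\]
By continuity at $\xi=0$, we can write $(Z-V_*)(T)=f_1+f_2$, where $\|\hat f_1\|_{L^\infty}\le2\eta$, $f_2\in L^2$, and $\hat f_2$ vanishes near the origin. Apply Proposition \ref{lin}(i) to $f_2$ in $\dH^{-(d+1)/2}$, and to $f_1$ and $H'$ in $\dB{-d/2}$. For $t\ge T$ and $\lambda>0$ we get
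\[
\|S_\lambda(U-V_*)(t)\|\le C\eta\lambda^{d/2}+C_\eta\lambda^{(d+1)/2}.
\]
Take $\lambda=Kt^{-1/2}$ with $K$ fixed. Since $\eta$ is arbitrary, $\|\nabla^kS_\lambda(U-V_*)\|=o(t^{-d/4-k/2})$. The upper bounds of order $k+1$ give
\[
\|\nabla^k(1-S_\lambda)(U-V_*)\|\le C'K^{-1}t^{-d/4-k/2}.
\]
Letting $K\to\infty$ proves \eqref{asym}.

\emph{Step 3. The limits.}
The upper bounds imply $\|n\|_{L^\infty}+\|U\|_{\dH^{s_c}}\to0$. By \eqref{R}, each term $g(n)U$ with $g(0)=0$ is therefore negligible in \eqref{asym}. Thus $P-\bar P$, $u^\pm$ and $\nabla n^\pm$ are asymptotic to $\sqrt{\bar\kappa}\,\theta_*$, $u_*^\pm$ and $\nabla n_*^\pm$ in the sense of \eqref{asym}. Likewise $\rho^\pm-\bar\rho^\pm$ and $N$ are asymptotic to positive multiples of $\theta_*$.

We also have $\|n-n_*\|=o(t^{1/2-d/4})$. To see this, take $\lambda=\eta t^{-1/2}$. The frequencies above $\lambda$ are controlled by \eqref{asym}. By \eqref{nlow} and \eqref{prof},
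\[
\limsup_{t\to\infty}t^{d/4-1/2}\big(\|S_\lambda n\|+\|S_\lambda n_*\|\big)\le C'\eta^{1/2}\qquad(0<\eta<1),
\]
and we let $\eta\to0$.

Finally, rescale $\xi$ by $t^{-1/2}$ in \eqref{prof}. The oscillating terms average out by the Riemann--Lebesgue lemma. Put
\[
I_k=\tfrac12\int|\xi|^{2k}e^{-2\nu_a|\xi|^2}\big(\bar\kappa m_0^2+(\omega\cdot M_a)^2\big)\,d\xi .
\]
Up to the factor $(2\pi)^{-d}$, the squares of the limits in \eqref{low1}, \eqref{low2} and \eqref{low3} are, respectively,
\begin{gather*}
\bar\kappa I_k,\\
(e^\pm)^2I_k+\int|\xi|^{2k}\Big(e^{-2\nu_1^\pm|\xi|^2}|M^\pm-(\omega\cdot M^\pm)\omega|^2+\big(e^\mp y'(|\xi|^2)\,\omega\cdot M_s\big)^2\Big)d\xi,\\
(e^\mp)^2\int|\xi|^{2k-2}y(|\xi|^2)^2(\omega\cdot M_s)^2\,d\xi .
\end{gather*}
The first is positive exactly when $(m_0,M_a)\ne0$, the second when $(m_0,M_a,M_s)\ne0$, and the third when $M_s\ne0$. The vectors $M_a$ and $M_s$ are positive multiples of $\bar\alpha^+M^++\bar\alpha^-M^-$ and $\bar\rho^+M^+-\bar\rho^-M^-$. This completes the proof of Theorem \ref{main}.\qed

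\appendix
\section{Analytic tools}

The first lemma collects standard facts; see \cite[Chapters 2 and 8]{BCD}.

\begin{Lemma}\label{tools}
{\rm(a)} If $|a|,|b|<d/2$ and $a+b>0$, then $\|fh\|_{\dH^{a+b-d/2}}\lesssim\|f\|_{\dH^a}\|h\|_{\dH^b}$.

{\rm(b)} If $|s|<d/2$, then $\|mf\|_{\dH^s}\lesssim(\|m\|_{L^\infty}+\|\nabla m\|_{\dH^{s_c}})\|f\|_{\dH^s}$.

{\rm(c)} If $\hat f$ is supported in a fixed annulus, then $\|e^{it\Lambda}f\|_{L^\infty}\lesssim|t|^{-(d-1)/2}\|f\|_{L^1}$.
\end{Lemma}

Let $\M$ be the space with norm
\[
\|m\|_\M=\|m\|_{L^\infty_{t,x}}+\|\nabla m\|_{X^{s_c}}+\|\partial_tm\|_{L^2_t\dH^{s_c}}.
\]

\begin{Lemma}\label{prod}
For $|s|\le s^*$, uniformly in the time interval,
\begin{gather*}
\|wV\|_{L^2_t\dH^s}\lesssim\|w\|_{X^{s_c}}\|V\|_{X^s},\qquad
\|wf\|_{Y^s}\lesssim\|w\|_{X^{s_c}}\|f\|_{L^2_t\dH^s},\\
\|fV\|_{Y^s}\lesssim\|f\|_{L^2_t\dH^{s_c}}\|V\|_{X^s}.
\end{gather*}
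Multiplication by $m$ is bounded on $X^s$ and on $Y^s$, with norm $\lesssim\|m\|_{L^\infty_{t,x}}+\|\nabla m\|_{X^{s_c}}$. The space $\M$ is a Banach algebra. In particular $\|g(n)-g(0)\|_\M\lesssim\|n\|_\M$ for analytic $g$ and small $\|n\|_\M$.
\end{Lemma}

\begin{proof}
For $0\le\vartheta\le1$ and $1/p=(1+\vartheta)/2$ we have
\[
X^s\subset L^{2/\vartheta}_t\dH^{s+\vartheta},\qquad L^p_t\dH^{s+\vartheta-1}\subset Y^s .
\]
The first embedding is interpolation. For the second, normalize $F$ to have norm $1$ and split its frequencies at $\|F(t)\|_{\dH^{s+\vartheta-1}}^{p/2}$.

The three inequalities now follow from Lemma \ref{tools}(a). In the first, take $w\in L^{2/(1-\vartheta)}_t\dH^{d/2-\vartheta}$ and $V\in L^{2/\vartheta}_t\dH^{s+\vartheta}$ with $\vartheta=\frac1{32}$. In the second, take $w\in L^{2/\vartheta}_t\dH^{s_c+\vartheta}$ with $\vartheta=\frac{31}{32}$. In the third, take $V\in L^{2/\vartheta}_t\dH^{s+\vartheta}$ with $1-\frac d2<s+\vartheta<\frac d2$.

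The multiplier bounds follow from these inequalities, Lemma \ref{tools}(b), and the identities
\[
\nabla(mV)=m\nabla V+V\nabla m,\qquad m\dv f=\dv(mf)-f\cdot\nabla m .
\]
The algebra property follows by taking $s=s_c$. The last assertion follows by expanding $g$ in a power series.
\end{proof}

\begin{Lemma}\label{moser}
Let $p\ge1$, $k_i+1\le p$ and $\sum_{i=1}^j(k_i+1)=2p$. Then
\[
\int\prod_{i=1}^j|\nabla^{k_i}U|\,dx\lesssim\|U\|_{\dH^{s_c}}^{j-2}\|\nabla^{p-1}U\|^2 .
\]
\end{Lemma}

\begin{proof}
Let $\vartheta_i=(k_i+1)/p\in(0,1]$, so that $\sum\vartheta_i=2$. Sobolev embedding and interpolation give
\[
\|\nabla^{k_i}U\|_{L^{2/\vartheta_i}}\lesssim\|U\|_{\dH^{(1-\vartheta_i)s_c+\vartheta_i(p-1)}}\lesssim\|U\|_{\dH^{s_c}}^{1-\vartheta_i}\|\nabla^{p-1}U\|^{\vartheta_i}.
\]
H\"older's inequality completes the proof. Applied to the square of a monomial, the lemma gives \eqref{R}.
\end{proof}

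\end{document}
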